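\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{cite,url}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of boundary rigidity]{A short proof of the boundary rigidity of finite CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Chalopin and Chepoi that a finite CAT(0) cube complex is determined by the graph distances between its boundary vertices. We show that the distances from a vertex to the boundary vertices determine, by one explicit rule, the corresponding distances for each of its neighbors. The theorem then follows from the connectivity of the 1-skeleton. The rule is derived directly from the existence of medians and from Gromov's link condition.
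\end{abstract}

\maketitle

\section{Introduction}

How much of a space can be recovered from distances measured at its boundary? For a tree, the distances between the leaves determine everything, as shown by Zareckii~\cite{Za} and Buneman~\cite{Bu}. For simple compact Riemannian manifolds, the analogous statement is the boundary rigidity conjecture of Michel~\cite{Mi}, proved for surfaces by Pestov and Uhlmann~\cite{PeUh} and for nearly flat metrics by Burago and Ivanov~\cite{BuIv}. Answering a question of Benjamini, Haslegrave~\cite{Ha} obtained discrete counterparts for nonpositively curved plane triangulations and quadrangulations. Haslegrave, Scott, Tamitegama, and Tan~\cite{HaScTaTa} treated the finite CAT(0) cube complexes that are 2-dimensional or embed in $\mathbb{R}^3$, and conjectured that these restrictions can be dropped. Their conjecture was proved by Chalopin and Chepoi~\cite{ChCh}. The purpose of this note is to give a simpler proof of that result.

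\begin{restatable}{theorem}{thmMain}\label{thm-main}
Let $X$ and $X'$ be finite CAT(0) cube complexes, and let $\sigma$ be a bijection from the vertices of $\partial X$ to the vertices of $\partial X'$ that preserves the distances measured in the 1-skeleta of $X$ and $X'$. Then $\sigma$ extends to a unique isomorphism from $X$ to $X'$. In particular, finite CAT(0) cube complexes form a boundary rigid class.
\end{restatable}

The proof in~\cite{ChCh} removes the vertices one at a time along a corner peeling. It relies on the gatedness of cubes and on the downward cube property, follows the boundaries of the intermediate complexes (which need not be CAT(0)), and maintains four invariants. Our proof keeps the complex and its boundary fixed and needs none of these steps. Given a vertex $v$, associate with each boundary vertex $x$ the set of boundary vertices $y$ such that no shortest $(x,y)$--path visits $v$. We show that the minimal nonempty sets of this form correspond to the neighbors of $v$: a step from $v$ to a neighbor decreases the distances to the members of its set and increases the distances to all other boundary vertices. The whole 1-skeleton can therefore be explored from any boundary vertex.

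Several ingredients come from earlier work. The closest is the paper by Beyrer, Fioravanti, and Incerti-Medici~\cite{BeFiIM} on cross ratios on Roller boundaries of infinite CAT(0) cube complexes. Extremal vertices and straight paths are their notions. Our Lemmas~\ref{lem-extremal} and~\ref{lem-straight} and identity~\eqref{eq-union} are finite versions of preliminary observations in~\cite[Section~2]{BeFiIM}, and we prove them here in full. We compare their main theorem with Theorem~\ref{thm-main} in Section~\ref{sec-final}. Encoding a point by its distances to the boundary is a standard device in Riemannian inverse problems; see the book by Katchalov, Kurylev, and Lassas~\cite{KaKuLa}. Blufstein~\cite{Bl} recently used it to reprove the boundary rigidity of Helly complexes, a result of Blufstein, Chalopin, and Chepoi~\cite{BlChCh} (see also~\cite{BlChCh2}). What we add is the description of neighbors by minimal sets (Proposition~\ref{prop-neighbors}) and the resulting proof of Theorem~\ref{thm-main}.

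\section{Preliminaries}

This section fixes the terminology and states the two classical theorems that we use without proof. Both are also part of the background in~\cite{ChCh}.

\subsection{Graphs}
Graphs are finite, simple, and connected. We write $u\sim v$ for adjacent vertices, $d$ for the shortest-path distance, and $I(u,v)=\{x: d(u,x)+d(x,v)=d(u,v)\}$ for the \emph{interval} between $u$ and $v$. A \emph{median} of three vertices $x,y,z$ is a vertex of $I(x,y)\cap I(y,z)\cap I(z,x)$, and a \emph{median graph} is a graph in which any three vertices have exactly one median. In such a graph,
\begin{equation}\label{eq-parity}
d(u,x)=d(v,x)\pm 1 \qquad\text{for every edge $uv$ and every vertex $x$,}
\end{equation}
because the median of $u,v,x$ is $u$ or $v$. Thus median graphs are bipartite. Their 4-cycles are called \emph{squares}. Two distinct edges at a vertex are \emph{compatible} if they lie in a common square.

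\subsection{Cube complexes and boundary rigidity}
A \emph{facet} of a cube is a face of codimension one. Following~\cite{ChCh}, the \emph{boundary} $\partial X$ of a finite cube complex $X$ consists of the cubes that are facets of exactly one cube of $X$, together with all their faces. Distances between vertices of $\partial X$ are always measured in the 1-skeleton of $X$. A class of finite cube complexes is \emph{boundary rigid} if every distance-preserving bijection between the boundary vertices of two of its members extends to an isomorphism.

\subsection{CAT(0) cube complexes and median graphs}
We refer to the book by Bridson and Haefliger~\cite{BrHa} for CAT(0) geometry. It enters the proof only through the following results of Chepoi and Roller, and of Gromov.

\begin{theorem}[\cite{Ch,Ro}]\label{thm-median}
The 1-skeleton $G$ of a CAT(0) cube complex $X$ is a median graph, and $X$ is obtained from $G$ by filling each hypercube subgraph with a solid cube.
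\end{theorem}

\begin{theorem}[\cite{Gr}]\label{thm-flag}
In a CAT(0) cube complex, the link of each vertex $x$ is a flag simplicial complex. That is, assigning to a cube its set of edges at $x$ gives a bijection between the $k$-cubes containing $x$ and the sets of $k$ pairwise compatible edges at $x$, for each $k\ge 0$, and inclusion of cubes corresponds to inclusion of sets.
\end{theorem}

\section{Boundary rigidity of CAT(0) cube complexes}

Throughout this section, $X$ is a finite CAT(0) cube complex, $G$ is its 1-skeleton, $B$ is the vertex set of $\partial X$, and $D=(d(x,y))_{x,y\in B}$. We first show that each edge of $G$ can be prolonged to a path that ends in $B$ and is the only shortest path between its ends. We then use these paths to recognize the neighbors of a vertex.

\subsection{Extremal vertices and straight paths}
A vertex $x$ is \emph{extremal} if some edge at $x$ is compatible with all other edges at $x$. A path is \emph{straight} if it is the only shortest path between its ends.

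\begin{lemma}\label{lem-extremal}
Every extremal vertex $x$ belongs to $B$.
\end{lemma}

\begin{proof}
Let $e$ be an edge at $x$ compatible with all others, and let $K$ be a maximal (possibly empty) set of pairwise compatible edges at $x$ different from $e$. The only set of pairwise compatible edges at $x$ that properly contains $K$ is $K\cup\{e\}$. By Theorem~\ref{thm-flag}, the cube corresponding to $K$ contains $x$ and is a facet of exactly one cube.
\end{proof}

\begin{lemma}\label{lem-straight}
For any adjacent vertices $v,u$, some straight path starting with $v,u$ ends at an extremal vertex.
\end{lemma}

\begin{proof}
The edge $vu$ is a straight path. Let $P$ be a longest straight path starting with $v,u$. Denote its length by $k$, its last vertex by $x$, and the preceding vertex by $y$. Since $P$ is straight, $y$ is the only neighbor of $x$ at distance $k-1$ from $v$.

Let $t\ne y$ be a neighbor of $x$. By~\eqref{eq-parity}, $d(v,t)=k+1$, so $P$ followed by $t$ is a shortest path. By the choice of $P$, there is a second shortest $(v,t)$--path. The vertex $w$ preceding $t$ on that path differs from $x$, since $P$ is straight. As $d(v,x)=d(v,w)=k$ and $d(x,w)=2$, the median of $v,x,w$ is a common neighbor of $x$ and $w$ at distance $k-1$ from $v$. It must be $y$, and so $(y,x,t,w)$ is a square. Hence $xy$ is compatible with every other edge $xt$ at $x$.
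\end{proof}

\subsection{Reconstruction via distance profiles}
The \emph{profile} of a vertex $v$ is the function $r_v\colon B\to\mathbb{Z}$ given by $r_v(x)=d(v,x)$. For $x\in B$ and $u\sim v$, set
\begin{align*}
A_v(x)&=\{y\in B: d(x,y)<r_v(x)+r_v(y)\},\\
W_v(u)&=\{y\in B: d(u,y)<d(v,y)\}.
\end{align*}
The sets $A_v(x)$ depend only on $r_v$ and $D$. The set $W_v(u)$ records how the profile changes along the edge $vu$: by~\eqref{eq-parity},
\begin{equation}\label{eq-step}
r_u=r_v-1 \ \text{ on } W_v(u)\qquad\text{and}\qquad r_u=r_v+1 \ \text{ on } B\setminus W_v(u).
\end{equation}

\begin{proposition}\label{prop-neighbors}
For every vertex $v$, the map $u\mapsto W_v(u)$ is a bijection from the neighbors of $v$ to the inclusion-minimal sets among the nonempty sets $A_v(x)$, $x\in B$. Consequently, the neighbors of $v$ have pairwise distinct profiles, and the set of these profiles depends only on $r_v$ and $D$.
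\end{proposition}

\begin{proof}
We claim that, for every $x\in B$,
\begin{equation}\label{eq-union}
A_v(x)=\bigcup\,\{W_v(u): u\sim v \text{ and } x\in W_v(u)\}.
\end{equation}
If $x,y\in W_v(u)$, then $d(x,y)\le d(u,x)+d(u,y)<r_v(x)+r_v(y)$, so $y\in A_v(x)$. Conversely, if $y\in A_v(x)$, then $v\notin I(x,y)$, so the median $m$ of $v,x,y$ differs from $v$. The neighbor $u$ of $v$ on a shortest $(v,m)$--path then satisfies $x,y\in W_v(u)$. This proves~\eqref{eq-union}.

By Lemmas~\ref{lem-extremal} and~\ref{lem-straight}, for each $u\sim v$ some straight path starting with $v,u$ ends at a vertex $x_u\in B$. Then $x_u$ lies in $W_v(u)$ and in no $W_v(w)$ with $w\ne u$. Hence $W_v(u)\not\subseteq W_v(w)$ for distinct neighbors $u,w$ of $v$, and~\eqref{eq-union} gives $W_v(u)=A_v(x_u)\neq\varnothing$. By~\eqref{eq-union} again, every nonempty set $A_v(x)$ contains one of the pairwise incomparable sets $W_v(u)$, so these are exactly the minimal ones. The second assertion follows from the first and~\eqref{eq-step}.
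\end{proof}

It remains to apply Proposition~\ref{prop-neighbors} to two complexes at once.

\thmMain*

\begin{proof}
Let $G'$ be the 1-skeleton of $X'$, and use $\sigma$ to identify the vertex set of $\partial X'$ with $B$. The two complexes then have the same matrix $D$. If $B=\varnothing$, then neither has an edge by Lemmas~\ref{lem-extremal} and~\ref{lem-straight}, so both are single vertices. Assume that $B\ne\varnothing$.

Call a vertex of $G$ and a vertex of $G'$ \emph{partners} if they have the same profile. Proposition~\ref{prop-neighbors} gives:
\begin{itemize}
\item[$(*)$] if $v$ and $v'$ are partners, then each neighbor of one of them has exactly one partner among the neighbors of the other.
\end{itemize}
A vertex $z\in B$ has $\sigma(z)$ as a partner, and it has no other because $r_z(z)=0$. Suppose that a vertex $v$ of $G$ has a unique partner $v'$, and let $u\sim v$. If $u'$ is any partner of $u$, then by $(*)$ some neighbor of $u'$ is a partner of $v$, which means that $u'\sim v'$. By $(*)$ again, $u$ has exactly one partner adjacent to $v'$. Thus $u$ also has a unique partner.

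Since $G$ is connected, each of its vertices has a unique partner, and by symmetry the same holds for $G'$. Sending each vertex to its partner is therefore a bijection extending $\sigma$. By $(*)$ it is an isomorphism from $G$ to $G'$, and by Theorem~\ref{thm-median} it induces an isomorphism from $X$ to $X'$. Any isomorphism extending $\sigma$ preserves profiles, so it coincides with this one.
\end{proof}

\begin{remark}\label{rem-superset}
The only property of $B$ that we used is that it contains all extremal vertices. Theorem~\ref{thm-main} thus holds for a distance-preserving bijection between any two vertex sets with this property. This covers the boundary used in~\cite{HaScTaTa}, which contains $\partial X$. It also covers the set of extremal vertices itself, which can be smaller than $B$: when three squares form an L, their common vertex lies on the boundary but is not extremal.
\end{remark}

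\section{Final remarks}\label{sec-final}

The proof is constructive. Applied to $X'=X$, it shows that distinct vertices have distinct profiles. To build $G$, start with any row of $D$ and run a breadth-first search, listing the neighbors of each profile by Proposition~\ref{prop-neighbors} and~\eqref{eq-step}. For example, let $G$ be the grid on $\{0,1,2\}^2$, so that $B$ consists of all vertices but the center, and let $v=(1,0)$. The minimal nonempty sets $A_v(x)$ are the left column, the right column, and the set of the five boundary vertices outside the bottom row. The last one yields the profile of the center.

Cubes appear only in Lemma~\ref{lem-extremal} and in the passage from $G$ to $X$, and the uniqueness of medians is never used. The rest of the argument therefore applies without change to \emph{modular graphs}, in which any three vertices have at least one median. It shows that every distance-preserving bijection between the sets of extremal vertices of two finite modular graphs extends to a unique isomorphism.

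For Helly complexes, Blufstein~\cite{Bl} describes all profiles at once, as the pointwise minimal functions $f\colon B\to\mathbb{Z}$ satisfying $f(x)+f(y)\ge d(x,y)$ for all $x,y\in B$. This description does not carry over to cube complexes: for a single square, the constant function $1$ is minimal but is not a profile. Proposition~\ref{prop-neighbors} makes a global description unnecessary.

Finally, Beyrer, Fioravanti, and Incerti-Medici~\cite{BeFiIM} proved that, for CAT(0) cube complexes that have no extremal vertices and are not lines, every bijection of Roller boundaries preserving cross ratios extends to an isomorphism. This offers another route to Theorem~\ref{thm-main}: attaching two infinite rays to each vertex of $B$ leaves no extremal vertex, and the cross ratios of the ends of the rays can be read from $D$. All the work is then done by their theorem. Its proof represents vertices as medians of special triples of boundary points, characterizes those triples by cross ratios, and computes the distances between their medians. In a finite complex the rows of $D$ are already profiles of vertices, which is why it suffices to move one edge at a time.

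\end{document}
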